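\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{condition}{Condition (*)}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}

\title{Short proofs for semigroups of $I$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gateva-Ivanova and Van den Bergh proved that the semigroups of $I$-type are those defined by finite involutive right non-degenerate solutions of the Yang--Baxter equation. They also proved that these include the binomial skew polynomial semigroups, that their twisted algebras are Auslander regular Cohen--Macaulay domains, and that their quotient groups are Bieberbach groups.

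We give short proofs of all these statements. Both directions of the equivalence come from one count of fixed points. A telescoping sum replaces the appeal to the cyclic condition. The ring-theoretic statements are proved for all cocycles at once, without PI theory or reduction to finite fields.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field, $X=\{x_1,\ldots,x_n\}$ is a set with $n$ elements, and semigroups have an identity. Our subject is the chain of four theorems established by Gateva-Ivanova and Van den Bergh in \cite{GV}. We reprove all four, with no added hypotheses. After each statement we say what has been simplified and what has been borrowed.

The chain begins with the semigroups $S=\langle X;R\rangle$ of \cite{GI1}. Here $R$ consists of one relation $x_jx_i=x_{i'}x_{j'}$ for each pair $j>i$, subject to the following.
\begin{condition}\leavevmode
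\begin{enumerate}
\item In each relation $i'<j'$ and $i'<j$.
\item Each word $x_ax_b$ with $a<b$ is the right side of exactly one relation.
\item The overlaps $x_lx_jx_i$, $l>j>i$, yield no further relations. Equivalently, by the diamond lemma \cite{Bg}, the words $x_1^{a_1}\cdots x_n^{a_n}$ are distinct in $S$.
\end{enumerate}
\end{condition}

For a map $r:X^2\to X^2$, let $r_i:X^m\to X^m$ apply $r$ in positions $i,i+1$. We call $r$ a \emph{solution} if
\begin{enumerate}
\item[(S1)] $r^2=\mathrm{id}$;
\item[(S2)] $r_1r_2r_1=r_2r_1r_2$ on $X^3$;
\item[(S3)] for all $a,b\in X$ there is a unique pair $x,y\in X$ with $r(xa)=yb$, and $x=y$ if $a=b$.
\end{enumerate}
Write $x^a$ for the last letter of $r(xa)$. Given (S1), condition (S3) just says that every map $x\mapsto x^a$ is a permutation of $X$. Indeed its last clause is then automatic, since $r(xa)=ya$ gives $x^a=a=y^a$. Note that a solution has exactly $n$ fixed points, one for each last letter.

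\begin{theorem}\label{th1}
Let $R$ satisfy \textup{(*)}. Then the map $r$ which fixes the words $x_ix_i$ and exchanges the two sides of each relation is a solution.
\end{theorem}

The proof in \cite{GV} rests on the cyclic condition \cite[Thm.~3.16]{GI1}, and the later orbit counts in \cite{GI2} take non-degeneracy as a hypothesis. We get what is needed directly from (*), by a telescoping sum. Our concluding count of words of length three is that of \cite{GV}.

We write the free commutative semigroup additively, as $\NN^n$ with basis $E=\{e_1,\ldots,e_n\}$. Following \cite{TV,GV}, a semigroup $S$ generated by $X$ is of \emph{$I$-type} if it has an \emph{$I$-structure}, that is, a bijection $v:\NN^n\to S$ with $v(0)=1$ and
\[
\{v(a+e_1),\ldots,v(a+e_n)\}=\{x_1v(a),\ldots,x_nv(a)\}\qquad(a\in\NN^n).
\]
For each $a$, the equations $v(a+e_i)=x_{a,i}v(a)$ then define an enumeration $x_{a,1},\ldots,x_{a,n}$ of $X$.

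\begin{example}
The semigroup $\langle x,y;x^2=y^2\rangle$ considered in \cite{GV} acts on $\RR^2$ by $(a_1,a_2)\cdot x=(a_2+1,a_1)$ and $(a_1,a_2)\cdot y=(a_2,a_1+1)$. The map $s\mapsto0\cdot s$ is the inverse of an $I$-structure. We will see that all $I$-structures arise from such actions.
\end{example}

\begin{theorem}\label{th2}
If $S$ is of $I$-type, then
\begin{equation}\label{defr}
r(x_{e_i,j}\,x_{0,i})=x_{e_j,i}\,x_{0,j}
\end{equation}
defines a solution, and $S=\langle X;xy=r(xy)\rangle$. Conversely, for every solution $r$ the semigroup $\langle X;xy=r(xy)\rangle$ is of $I$-type.
\end{theorem}

In \cite{GV} the $I$-structure is built by an induction with several cases. Dehornoy \cite[\S4]{De} proves the two directions separately with his right-cyclic calculus; see also \cite{JO}. The closest argument to ours is that of Etingof, Schedler and Soloviev. Starting from a solution, they show by induction that an explicit map $J$ conjugates the $r_i$ to transpositions \cite[Prop.~1.7]{ESS}. We use the same map, whose inverse also occurs in \cite{GV}, and the affine action of \cite[Prop.~2.3]{ESS}. Our observation is that the conjugation is forced by the number of fixed points, with no use of (S1)--(S3). One lemma therefore gives both directions and the presentation, as well as the uniqueness of $v$ needed later.

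For a cocycle $c:S^2\to k^*$, let $k_cS$ be the algebra with basis $S$ in which the product of $s$ and $t$ is $c(s,t)st$.

\begin{theorem}\label{th3}
Let $S$ be of $I$-type and let $c$ be any cocycle. Then $A=k_cS$
\begin{enumerate}
\item has global dimension $n$;
\item is Koszul;
\item is left and right noetherian;
\item satisfies the Auslander condition;
\item is Cohen--Macaulay;
\item is a finite module over its center, if $c$ is trivial.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $S$ is of $I$-type, then $S$ is cancellative and $k_cS$ is a domain.
\end{corollary}

We recall the terminology of \cite{Le}. For a finitely generated left or right module $M$, put $j_A(M)=\inf\{i\mid\Ext^i_A(M,A)\ne0\}$. The Auslander condition requires $j_A(M')\ge i$ for all such $M$, all $i$ and all submodules $M'\subset\Ext^i_A(M,A)$. The Cohen--Macaulay property requires $j_A(M)+\GK M=\GK A$ for $M\neq0$.

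The proof sketched in \cite{GV} uses the theory of algebras of $I$-type \cite{TV}, the results of Stafford and Zhang on PI rings \cite{SZ}, and reduction to a finite field. The corollary is deduced there from a theorem of Levasseur \cite{Le}. We use none of these. Besides textbook algebra we need only two standard facts.
\begin{enumerate}
\item[(F1)] The left and right global dimensions of a connected graded $k$-algebra equal the projective dimension of the trivial left module $k$ (see \cite{Be}).
\item[(F2)] A quantum polynomial ring $k\langle p_1,\ldots,p_n\rangle/(p_jp_i-q_{ij}p_ip_j)_{i<j}$, with $q_{ij}\in k^*$, is a noetherian domain which satisfies the Auslander condition and is Cohen--Macaulay (iterate the Lemma on Ore extensions in \cite{LS}).
\end{enumerate}
The quantum polynomial subalgebra to which we apply (F2) goes back to \cite{GI1,GV}. It has recently been studied by Crawford \cite{Cr}, who also makes the Koszul complex explicit, taking Theorem \ref{th3} as known. Our shortcut is that $A$ is a twisted Frobenius extension of this subalgebra, with a monomial matrix as pairing. For such arguments over central subalgebras see \cite{BGS}. The rank argument for the corollary is a classical one; compare \cite{Wa}.

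\begin{theorem}\label{th4}
A semigroup $S$ with $I$-structure $v$ has a quotient group $\bar S$. The right action $(a,s)\mapsto v^{-1}(v(a)s)$ of $S$ on $\NN^n$ extends to a free action of $\bar S$ on $\RR^n$ by isometries, with fundamental domain $[0,1)^n$. In particular $\bar S$ is a Bieberbach group.
\end{theorem}

As in \cite{ESS,JO}, we realize $S$ by affine maps, so that this theorem does not depend on any ring theory. We pass to $\bar S$ by inverting one central translation, a power of the Garside element of \cite{Ch,De}.

\section{Proof of Theorem \ref{th1}}

In this section we write $i$ for $x_i$. Condition (S1) is clear.

Make $X^3$ into a directed graph by drawing, for every relation $ji=i'j'$ and every letter $x$, the edges
\[
jix\longrightarrow i'j'x,\qquad xji\longrightarrow xi'j'.
\]
The components are the orbits of $\langle r_1,r_2\rangle$, that is, the elements of $S$ of length three. By (*1) the edges decrease the lexicographic order, so following them always leads to a sink. The sinks are the weakly increasing words, and by (*3) each component has exactly one.

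The words $aaa$ are isolated. The $2n(n-1)$ words $aab$, $abb$ with $a\ne b$ meet one edge each, and all other words meet two. Thus the components are $n$ points, $n(n-1)$ paths and some cycles. The $n(n-1)$ sinks $aab$, $abb$ with $a<b$ lie on different paths. So every path has its sink at one end, and is directed towards that end throughout. The initial vertices of the paths are the words $bba$, $baa$ with $a<b$. The strictly increasing words are the sinks of the cycles, so there are $\binom n3$ cycles.

\begin{lemma}\label{gain}\leavevmode
\begin{enumerate}
\item In every relation $ji=i'j'$ we have $j'\ge i$.
\item If $xyz$ lies on a path and $r(yz)=y'z'$ with $z'\neq z$, then $x\in\{y,y'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word $i'j'i$ lies on the path starting at $jii$, so it is not strictly increasing.

(2) Define the \emph{gain} of an edge as the amount by which it raises the last letter. By (1) all gains are non-negative. The gains telescope along each path, so the total gain over all paths is $2\sum_{a<b}(b-a)$.

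Each relation gives two different edges $jji\to ji'j'$ and $i'ji\to i'i'j'$. These lie on paths and have gain $j'-i$. By (*2), the sum of $j'-i$ over all relations is $\sum_{a<b}(b-a)$. So these edges already account for the whole total, and every other edge on a path has gain zero.
\end{proof}

\begin{lemma}\label{nondeg}
For every letter $b$ the map $x\mapsto x^b$ is a permutation. Every path has three vertices.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $b$. Let $a<b$. By induction $r(xa)=yb$ for some $x,y$, and so $y^b=a$. Here $y<b$, because $b^b=b$, and $y^b\geq b$ for $y>b$ by Lemma \ref{gain}(1). Hence $y\mapsto y^b$ permutes $\{1,\ldots,b-1\}$. In particular no relation has both sides ending in $b$, as its right side would be a word $yb$ with $y<b$ and $y^b=b$. So
\[
x\neq b\quad\Longrightarrow\quad x^b\ne b.
\]

Now let $x\ne b$ and $r(xb)=yz$. Then $y\neq z$, $z\neq b$ and $z^b\neq b$. The word $yzb$ lies on the path containing $xbb$, so Lemma \ref{gain}(2) shows that $r(zb)=yz^b$. Thus $z=x^b$ determines $y$, and then $xb=r(yz)$ determines $x$. This completes the induction.

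We have also found the whole path containing $xbb$:
\[
xbb\ \overset{r_1}{\longleftrightarrow}\ yzb\ \overset{r_2}{\longleftrightarrow}\ yyz^b.
\]
Only the first of these words ends in a repeated letter. So the $n(n-1)$ pairs $x\ne b$ give different paths, and hence all paths.
\end{proof}

This proves (S3). The edges of a cycle alternate between $r_1$ and $r_2$. If $xyz$ were on a cycle of length $2$ or $4$, then $r_1r_2(xyz)=r_2r_1(xyz)$. The last letters give $y^z=(x^y)^z$, so $x^y=y$ and $x=y$, which is impossible on a cycle. Hence each of the $\binom n3$ cycles has length at least $6$. Together they contain
\[
n^3-n-3n(n-1)=6\binom n3
\]
words, so each has length exactly $6$. On a point, a path with three vertices or a hexagon, $(r_1r_2)^3$ is the identity. This proves (S2) and Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}

We read a word as a walk in $\NN^n$. Applying a relation moves at most one vertex of the walk, and the only way to do that is to exchange two consecutive steps.

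\begin{lemma}\label{key}
Let $S$ be a semigroup generated by $X$. Let $r:X^2\to X^2$ be any map with exactly $n$ fixed points such that $xy=r(xy)$ holds in $S$ for all $x,y\in X$. Let $\pi:S\to\NN^n$ be any map with $\pi(1)=0$ and
\begin{equation}\label{steps}
\{\pi(xs)-\pi(s)\mid x\in X\}=E\qquad(s\in S).
\end{equation}
Then $r$ is a solution, $S=\langle X;xy=r(xy)\rangle$, and $\pi$ is a bijection whose inverse is an $I$-structure.
\end{lemma}

\begin{proof}
Define $J:X^m\to E^m$ by
\[
J(w_1\cdots w_m)=(d_1,\ldots,d_m),\qquad d_i=\pi(w_i\cdots w_m)-\pi(w_{i+1}\cdots w_m).
\]
By \eqref{steps}, any sequence of steps is realized by a unique choice of letters, made from right to left. So $J$ is a bijection. Let $\tau_i$ exchange the entries $i,i+1$ in $E^m$. We claim that
\begin{equation}\label{conj}
Jr_iJ^{-1}=\tau_i.
\end{equation}
Applying $r_i$ does not change the value in $S$ of any suffix other than $w_{i+1}\cdots w_m$. So it preserves $d_i+d_{i+1}$ and all the other $d_l$. A sum of two basis vectors determines its summands up to order. Hence $Jr_iJ^{-1}$ sends each $d\in E^m$ to $d$ or to $\tau_id$. In particular it fixes the $n^{m-1}$ fixed points of $\tau_i$. Like $r_i$, it has only $n^{m-1}$ fixed points, so it sends every other $d$ to $\tau_id$. This proves \eqref{conj}.

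Now (S1) and (S2) hold because they hold for transpositions. For $m=2$, \eqref{conj} gives $\pi(x^y)=\pi(xy)-\pi(y)$, so (S3) follows from \eqref{steps}.

Finally, $\pi(w)$ is the sum of the entries of $J(w)$, so $\pi$ is onto. If two words satisfy $\pi(w)=\pi(w')$, then $J(w')$ is a rearrangement of $J(w)$. By \eqref{conj}, $w'$ is obtained from $w$ by a sequence of maps $r_i$. This shows both that $\pi$ is injective and that the relations $xy=r(xy)$ define $S$. By \eqref{steps}, $\pi^{-1}$ is an $I$-structure.
\end{proof}

Suppose that $S$ has an $I$-structure $v$. The word $x_{e_i,j}x_{0,i}$ runs once through $X^2$ as $(i,j)$ varies, and its value in $S$ is $v(e_i+e_j)$. So \eqref{defr} defines a map which preserves values in $S$ and fixes just the $n$ words with $i=j$. Lemma \ref{key} with $\pi=v^{-1}$ gives the first half of the theorem.

Conversely, let $r$ be a solution and $S=\langle X;xy=r(xy)\rangle$. Write $e_{x_i}=e_i$. For $y\in X$ let $a\mapsto a^y$ be the linear map of $\RR^n$ sending each $e_x$ to $e_{x^y}$, and put
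\begin{equation}\label{action}
a\cdot y=a^y+e_y.
\end{equation}
Let $r(xy)=x'y'$. Applying (S2) to $zxy$ and comparing last letters gives $(z^x)^y=(z^{x'})^{y'}$. Also $x^y=y'$, and $(x')^{y'}=y$ by (S1). Therefore
\[
(a\cdot x)\cdot y=(a^x)^y+e_{y'}+e_y=(a\cdot x')\cdot y'.
\]
So \eqref{action} defines a right action of $S$ by affine maps, whose linear parts $a\mapsto a^s$ permute $E$. The map $\pi(s)=0\cdot s$ satisfies $\pi(xs)-\pi(s)=(e_x)^s$, and hence \eqref{steps}. Lemma \ref{key} now gives the second half of the theorem.

\section{Semigroups of $I$-type and their algebras}

Fix a semigroup $S$ with $I$-structure $v$, and number $X$ so that $v(e_i)=x_i$. By the previous section, $S$ acts on $\RR^n$ through \eqref{action}. We first describe this action, and then prove Theorem \ref{th3} and its corollary.

Let $W$ be the group generated by the coordinate permutations and the integer translations, acting on $\RR^n$ on the right. For $g\in W$ write $a\cdot g=a^g+\pi(g)$, where $\pi(g)=0\cdot g$. Then
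\begin{equation}\label{cocycle}
\pi(gh)=\pi(g)^h+\pi(h).
\end{equation}
Put $N=n!$ and $\one=(1,\ldots,1)$.

\begin{lemma}\label{affine}\leavevmode
\begin{enumerate}
\item We have $0\cdot v(a)=a$ for $a\in\NN^n$. Hence $S$ embeds in $W$ and is cancellative, and $Sv(a)=v(a+\NN^n)$.
\item $S$ has a quotient group $\bar S\subset W$, and $\pi:\bar S\to\ZZ^n$ is a bijection.
\item For $a\in\NN^n$, the element $v(Na)$ is the translation by $Na$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In Lemma \ref{key}, the $i$-th entry of $J(w)$ is the last entry of $J(r_{m-1}\cdots r_iw)$, which is the value of $\pi$ on the last letter of $r_{m-1}\cdots r_iw$. So the map $\pi$ of that lemma is determined by $r$ and by its values on $X$. The maps $v^{-1}$ and $s\mapsto0\cdot s$ both satisfy its hypotheses and agree on $X$, so they are equal. The last assertion follows from \eqref{cocycle}.

(2) All permutations fix $\one$. So $\omega=v(\one)^N$ is the translation by $N\one$, and it is central in $W$. For $s\in S$ we have $\omega^m\in Ss$ when $m$ is large, by (1). Hence the increasing union $\bar S=\bigcup_{m\geq0}S\omega^{-m}$ is a group. Moreover $\pi$ maps $S\omega^{-m}$ bijectively onto $\NN^n-mN\one$, and these sets exhaust $\ZZ^n$.

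(3) We compare indices, as in \cite[\S5]{GV}. The translations in $\bar S$ form a subgroup $K$ whose index divides $N$. By (2) and \eqref{cocycle}, $\pi$ carries the cosets $gK$ bijectively to the cosets of the subgroup $\pi(K)\subset\ZZ^n$. So $N\ZZ^n\subset\pi(K)$, and $v(Na)\in K$ since $\pi$ is injective.
\end{proof}

Let $A=k_cS$. After dividing $c$ by the constant $c(1,1)$, we may assume that $1\in S$ is the identity of $A$. Word length makes $A$ a connected graded algebra generated in degree one.

\begin{lemma}\label{koszul}
The left $A$-module $k$ has a graded free resolution whose $m$-th term has $\binom nm$ generators, all of degree $m$.
\end{lemma}

\begin{proof}
For $T\subset\{1,\ldots,n\}$ put $L_T=Av(\sum_{i\in T}e_i)$. By Lemma \ref{affine}(1), this left ideal is free on one generator of degree $|T|$, and it is spanned by the $v(a)$ such that the support of $a$ contains $T$. Form the complex with terms $\bigoplus_{|T|=m}L_T$ whose differential is the alternating sum of the inclusions $L_T\subset L_{T\setminus\{i\}}$.

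As a complex of vector spaces, it splits into one summand for each basis element $v(a)$. For $a\ne0$ this summand is the augmented chain complex of the simplex on the support of $a$, which is exact. For $a=0$ it is $k$, placed at $m=0$.
\end{proof}

Let $B\subset A$ be the span of $v(N\NN^n)$. By Lemma \ref{affine}(3) it is a quantum polynomial ring in the elements $p_i=v(Ne_i)$. Put
\[
F=\{v(a)\mid 0\le a_i<N\text{ for all }i\},\qquad \delta=v((N-1)\one)\in F.
\]
By \eqref{cocycle}, the following holds in $S$ for $a\in\NN^n$ and $s\in S$:
\begin{equation}\label{normal}
v(Na)\,s=v(Na^s+\pi(s))=s\,v(Na^s).
\end{equation}
Division with remainder by $N$ therefore gives
\begin{equation}\label{free}
A=\bigoplus_{f\in F}Bf,\qquad Bf=fB,
\end{equation}
and $F$ is a basis of $A$ over $B$ on either side. In particular, the bimodule $B\delta$ is $B$ with the action on one side twisted by an automorphism.

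\begin{lemma}\label{frob}
For every left $A$-module $M$ there are isomorphisms of right $B$-modules $\Ext^i_A(M,A)\cong\Ext^i_B(M,B\delta)$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Let $\lambda:A\to B\delta$ be the projection in \eqref{free}. It is a map of $B$-bimodules. For $f',f\in F$, the coordinates of $\pi(f'f)=\pi(f')^f+\pi(f)$ are at most $2N-2$. So $\lambda(f'f)\neq0$ if and only if
\[
\pi(f')^f=(N-1)\one-\pi(f),
\]
that is, $f'f=\delta$ in $S$. For each $f$ this has exactly one solution $f'\in F$. Different $f$ give different $f'$, by cancellation. Thus $(\lambda(f'f))_{f',f}$ is $\delta$ times an invertible monomial matrix over $k$. It follows that the map of $(A,B)$-bimodules
\[
A\longrightarrow\Hom_B({}_BA,B\delta),\qquad \alpha\longmapsto(\beta\mapsto\lambda(\beta\alpha)),
\]
is an isomorphism. By adjunction, $\Hom_A(-,A)\cong\Hom_B(-,B\delta)$ on left $A$-modules. Apply this to a free resolution of $M$ over $A$, which is also a free resolution over $B$. For right modules use $\alpha\mapsto(\beta\mapsto\lambda(\alpha\beta))$ and the same matrix.
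\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The resolution in Lemma \ref{koszul} is linear, hence minimal, and has length $n$. This gives (2), and (1) by (F1). Part (3) follows from \eqref{free}, since $B$ is noetherian.

Let $M$ be a finitely generated left or right $A$-module. It is also finitely generated over $B$. By Lemma \ref{frob}, the $B$-module $\Ext^i_A(M,A)$ is a twist of $\Ext^i_B(M,B)$ by an automorphism of $B$. In particular
\[
j_A(M)=j_B(M).
\]
An $A$-submodule $M'\subset\Ext^i_A(M,A)$ is thus a twist of a $B$-submodule of $\Ext^i_B(M,B)$. Twisting does not change $j_B$, so (F2) gives $j_A(M')=j_B(M')\ge i$. This is (4).

Let $V$ be a finite dimensional subspace generating $M$ over $B$, say on the left. Filtering $A$ and $B$ by word length, we get from \eqref{free}
\[
B_{\le m}V\subset A_{\le m}V\subset B_{\le m}(FV).
\]
So $M$ has the same Gelfand--Kirillov dimension over $A$ as over $B$. In particular $\GK A=\GK B=n$, and (5) follows from (F2).

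If $c$ is trivial, then $B=k[p_1,\ldots,p_n]$. By \eqref{normal}, moving an element of $S$ past the $p_i$ only permutes them. So the symmetric polynomials in the $p_i$ are central in $A$. Since $B$ is finite over them, so is $A$. This is (6).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Cancellativity is part of Lemma \ref{affine}. Let $D$ be the quotient division ring of $B$, and call $\dim_D(D\otimes_BM)$ the rank of a left module $M$. Rank is additive on exact sequences. By \eqref{free}, $A$ has rank $|F|$ and every non-zero left ideal has positive rank. By Theorem \ref{th3}(1),(3), a finitely generated graded $A$-module has a finite resolution by finitely generated free modules. So its rank is a multiple of $|F|$.

If $\alpha\in A$ is non-zero and homogeneous, then $A\alpha$ must therefore have rank $|F|$. The kernel of $A\to A\alpha$, $\beta\mapsto\beta\alpha$, has rank zero, so it vanishes. Comparing terms of highest degree now shows that $A$ is a domain.
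\end{proof}

\section{Proof of Theorem \ref{th4}}

By Lemma \ref{affine}, the quotient group $\bar S$ exists and lies in the discrete group of isometries $W$. Its action extends the given one, because
\[
v^{-1}(v(a)s)=0\cdot v(a)s=a\cdot s\qquad(a\in\NN^n,\ s\in S).
\]
The cube $C=[0,1)^n$ is stable under coordinate permutations, so $C\cdot g=C+\pi(g)$. Since $\pi:\bar S\to\ZZ^n$ is a bijection, each point of $\RR^n$ lies in $C\cdot g$ for exactly one $g\in\bar S$. Thus $C$ is a fundamental domain.

If $h\in\bar S$ fixes a point of $C\cdot g$, then that point also lies in $C\cdot gh$, so $h=1$. Hence $\bar S$ is a discrete cocompact group of isometries acting freely on $\RR^n$, that is, a Bieberbach group. \qed

\end{document}
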